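\documentclass[aps,nofootinbib,pra,amsmath,amssymb,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\def\>{\rangle}
\def\<{\langle}
\def\vk{{\vec k}}
\def\vr{{\vec r}}
\def\vu{{\vec u}}
\def\vv{{\vec v}}
\def\vt{{\vec\theta}}
\def\E{{\mathbb E}}
\def\LL{\langle\!\langle}
\def\RR{\rangle\!\rangle}

\begin{document}

\title{Optimal Gaussian beam quantum radar protocol with photon loss}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
  We give a quantum radar protocol that tolerates photon loss and is
  provably optimal. A thin Gaussian beam of $N$ partially entangled
  photons illuminates a retroreflecting target, and the arrival
  positions and times of the surviving photons are averaged. For every
  $N$ and every loss, we find in closed form the smallest error allowed
  to any state and receiver at given bandwidth and divergence. The
  protocol attains it in all three coordinates at once. The gain per
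  coordinate is $\sqrt N$ without loss, and about
  $\sqrt N/(1+\sqrt\ell)$ when $\ell\ll N$ photons are lost on average.
  We also find the exact limit for measuring range and velocity
  together.
\end{abstract}
\maketitle

In this paper we determine the best precision of a radar that sends a
pulse of $N$ photons through a lossy path, and we give protocols that
reach it. Our starting point is the Gaussian beam radar of Maccone,
Zheng and Ren \cite{mzr}, which uses the frequency-entangled states of
\cite{qps} to gain a factor $\sqrt N$ in range. It gains nothing in the
transverse directions, and it fails if one photon is lost. A gain in all
three directions had been claimed in \cite{qradar}, but that analysis
used a wrong transfer function, as reported in \cite{mzr}. Partial
entanglement is known to help against loss \cite{pranoise,qradar}. The
closest earlier work is by Tsang \cite{tsang07,tsang09}, who calculated
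how loss broadens the centroid of one-dimensional jointly Gaussian
states. We take that family of states and the centroid measurement from
him. Whether other states or measurements do better was not addressed
there. The general bounds of lossy metrology
\cite{kolo,knysh,escher,rafalguta} identify the large-$N$ limit, but at
finite $N$ the best states are usually sought numerically \cite{dorner}.
Squeezed light also improves beam pointing \cite{treps} and timing
\cite{lamine}, and the best Gaussian state of the field for one such
parameter is known in the lossless large-$N$ limit \cite{rsf}. For range
and velocity together, tight tradeoffs are known for one photon or one
pair \cite{huang,wang}. Heisenberg scaling in both was obtained in
\cite{zzs} with idlers and in \cite{rzs} with squeezed light and a
homodyne receiver tuned close to the true parameters. To our knowledge
the optimal constant was not known, with or without loss.

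We solve both problems exactly, optimizing over all $N$-photon states,
idlers and measurements. Let $\mu$ be the mean of $1/M$, where $M\ge1$
is the number of photons that return. The optimal localization error is
the single-photon error multiplied by
\begin{align}
  C=\frac1N+\sqrt{\Big(1-\frac1N\Big)\Big(\mu-\frac1N\Big)}\;,
  \label{C}
\end{align}
against $\sqrt\mu$ for unentangled photons. This is the true error of a
single pulse, with no prior knowledge of where in the beam the target
is. For the delay $\tau$ and Doppler shift $\nu$ of a pulse of duration
$\Delta t$ and bandwidth $\Delta\omega$, we obtain the minimum of the
error product $\delta\tau\,\delta\nu$ for every $N$ and every loss.
Without loss it behaves as $1/[4N^2(\Delta t\Delta\omega-\frac12)]$,
which is smaller than the value reached in \cite{rzs} by a factor $8/3$
at equal resources. Like \cite{mzr}, we take a target larger than the
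beam and no thermal background. The opposite regime of a bright
background is studied in \cite{zs}.

The paper is organized as follows. Sec.~\ref{s:transfer} describes the
target, the receiver and the losses, and states an error inequality that
is proved in App.~\ref{s:ineq}. Sec.~\ref{s:classical} uses it to find
the limit for unentangled light. Sec.~\ref{s:protocol} presents the
entangled protocol and proves that it is optimal. Sec.~\ref{s:doppler}
adds the velocity. App.~\ref{s:fluct} covers pulses with a fluctuating
photon number.

\section{Transfer functions and losses}\label{s:transfer}
We use a scalar field and describe photon $j$ by its wave vector $\vk_j$
and the conjugate position $\vr_j=i\nabla_{\vk_j}$. Free propagation,
diffraction included, multiplies each plane wave by the known factor
$e^{-ic|\vk|t}$, which we remove by using the interaction picture. As is
customary for Gaussian beams, we let $\vk$ range over $\mathbb R^3$ and
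ignore the exponentially small backward tail.

The echo of a large plane mirror, the target of \cite{mzr}, does not
depend on the mirror's transverse position. The simplest target whose
echo depends on all three coordinates is an ideal corner cube with
vertex at $\vec R$. By the method of images it turns the field
$A(t,\vr)$ into $A(t,2\vec R-\vr)$, so it turns the wavefunction
$\psi(\vk)$ into $e^{-2i\vk\cdot\vec R}\psi(-\vk)$. We absorb the fixed
inversion into the definition of the probe. The transfer function of the
round trip is then
\begin{align}
  U_{\vt}=\exp\Big(-i\vt\cdot\sum_j\vk_j\Big),\qquad\vt=2\vec R\;.
  \label{U}
\end{align}
We quote errors on $\vt$; those on $\vec R$ are half as large. A plane
mirror at distance $d$ gives \eqref{U} with $\vt=(0,0,2d)$, so our
results for the $z$ coordinate apply to it unchanged.

The positions $\vr_j$ can be measured with linear optics and photon
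counting. A time-resolving camera in the plane $z=0$ measures the
variables conjugate to the transverse wave vector $\vk_t$ and to the
frequency $c|\vk|$. Suppose that we first shift the frequency of each
plane wave from $c|\vk|$ to $c|k_z|$. This relabeling of modes is the
Stolt map of wave imaging \cite{stolt}. Since $k_z<0$ for the echo, the
amplitude on the camera becomes
$\int d^3\vk\,\psi(\vk)\,e^{i\vk_t\cdot\vr_t+ik_zct}$, and a click at
$(x,y,t)$ is the outcome $\vr=(x,y,ct)$. For a thin narrowband beam of
wave number $k_0$, the frequency shift is $ck_t^2/2k_0$. It is produced
by a lens in the Fourier plane whose power is ramped linearly from the
time of emission. The ramp does not depend on the target.

\subsection*{Losses, resources and errors}
We take the loss to be the same in all modes. The number $M$ of photons
that return then has a distribution independent of the probe and of
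$\vt$, and the set $S$ of survivors is uniformly random given $M$. A
pulse with $M=0$ is useless to every protocol, so all errors are
conditioned on $M\ge1$. Call $p_M$ the conditional distribution and $\E$
the average over $S$, and define
\begin{align}
  \mu=\sum_{M=1}^N\frac{p_M}M,\quad \xi_M=\frac1M-\frac1N,\quad
  \xi=\mu-\frac1N\;.
\end{align}
A path of transmissivity $\eta$ has
$p_M\propto\binom NM\eta^M(1-\eta)^{N-M}$. We allow any $p_M$, which
also covers fading. We take $N\ge2$.

The probe $\Psi$ is any state of the $N$ photons and of an arbitrary
idler system kept at the radar. We may take it pure by enlarging the
idler. The photons may carry labels that the target does not affect,
such as polarization. In the lower bounds we do not require exchange
symmetry and we reveal $S$ to the receiver, which can only help it. The
resource that we hold fixed, besides $N$, is the covariance of the
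beam's wave vector distribution around its mean $\vk_0$,
\begin{align}
  \Gamma=\frac1N\sum_j\big\<(\vk_j-\vk_0)(\vk_j-\vk_0)^T\big\>\;.
\end{align}
For a thin beam, $c\sqrt{\Gamma_{zz}}$ is the bandwidth and
$\sqrt{\Gamma_{xx}}/k_0$ is the divergence. The receiver performs any
measurement on the survivors and the idler and returns an estimate
$\vt_{\rm est}$, possibly biased. Its error $\delta_u$ along $\vu$ is
the root mean square of $\vu\cdot(\vt_{\rm est}-\vt)$, in the worst case
over $\vt$.

Our lower bounds exploit the fact that the receiver cannot tell what the
target did to the lost photons, an idea we take from \cite{escher}. For
each $S$, choose real weights $w^S_1,\dots,w^S_N$ that have a common
value $t_S>0$ on $S$ and are arbitrary elsewhere. App.~\ref{s:ineq}
shows that every receiver obeys
\begin{align}
  |\vu\cdot\vv|\;\E t_S\le2\delta_u
  \Big[\E\big\|{\textstyle\sum_j}w_j^S\,\vv\cdot(\vk_j-\vec c_j)\Psi\big\|^2\Big]^{1/2}
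  \label{key}
\end{align}
for all vectors $\vu,\vv$ and constants $\vec c_j$. If the probe is
drawn at random from an ensemble, $\E$ may include this choice too, and
the weights and constants may depend on it.

We shall use weights built from two orthonormal vectors of
$\mathbb R^N$. The first is $e_0=(1,\dots,1)/\sqrt N$. The second,
$e_S$, is defined for $M<N$ by
\begin{align}
  \frac{1_S}M=\frac{e_0}{\sqrt N}+\sqrt{\xi_M}\;e_S\;,
  \label{split}
\end{align}
where $1_S$ is the indicator vector of $S$. For $M=N$ all terms with
$e_S$ are omitted. The vector $w^S=w_0e_0+w_1e_S$ is constant on $S$,
with value $t_S=w_0/\sqrt N+w_1\sqrt{\xi_M}$. Permutation invariance
implies that, at fixed $M$, the average of $e_S$ is zero and the average
of $e_Se_S^T$ is $(1-e_0e_0^T)/(N-1)$. Hence, for any Hilbert space
vectors $\phi_j$, the average at fixed $M$ is
\begin{align}
  \E_M\big\|{\textstyle\sum_j}w^S_j\phi_j\big\|^2=w_0^2Q_0+w_1^2Q_1\;,
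  \label{avg}
\end{align}
where $Q_0=\|\sum_j\phi_j\|^2/N$, and $Q_1\ge0$ is given by
$Q_0+(N-1)Q_1=\sum_j\|\phi_j\|^2$.

\section{Limit of unentangled radar/lidar protocols}\label{s:classical}
Suppose that the probe is a mixture of product states of the $N$
photons. In \eqref{key} take $w^S=1_S/M$, so that $\E t_S=\mu$, and let
$\vec c_j$ be the mean of $\vk_j$ in each product state. The cross terms
between different photons vanish, and each photon belongs to $S$ with
probability $M/N$. The square bracket is therefore at most
$\mu\,\vv^{\,T}\Gamma\vv$. The choice $\vv=\Gamma^{-1}\vu$ gives
\begin{align}
  \delta_u^2\ge\frac\mu4\;\vu^{\,T}\Gamma^{-1}\vu\;.
  \label{sql}
\end{align}

An ordinary Gaussian beam attains this. Write
$|\vec q\,|_\Gamma^2=\vec q^{\,T}\Gamma^{-1}\vec q$ and give each photon
the wavefunction $\psi(\vk)\propto e^{-|\vk-\vk_0|_\Gamma^2/4}$. The
measured positions are independent, with mean $\vt$ and covariance
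$\Gamma^{-1}/4$. Their centroid
\begin{align}
  \vt_{\rm est}=\frac1M\sum_{j\in S}\vr_j
  \label{centroid}
\end{align}
is then unbiased, with covariance $\mu\Gamma^{-1}/4$.

\section{Optimal quantum radar/lidar protocol}\label{s:protocol}
We keep the receiver \eqref{centroid} and change only the state. With
$\vk_c=\sum_j\vk_j/N$, consider
\begin{align}
  \Psi\propto\exp\Big[-\frac{N|\vk_c-\vk_0|_\Gamma^2}{4\gamma_0}
  -\sum_j\frac{|\vk_j-\vk_c|_\Gamma^2}{4\gamma_1}\Big]\;,
  \label{state}
\end{align}
where $\gamma_0,\gamma_1>0$ and $\gamma_0+(N-1)\gamma_1=N$. This is the
three-dimensional version of the states of \cite{tsang07,tsang09}. It is
symmetric under exchange and needs no idler. For $\gamma_0=\gamma_1=1$
it is the unentangled beam. For $\gamma_1\to0$ all photons share one
wave vector, just as they share one frequency in \cite{mzr}.

Rotate the $N$ photon coordinates into one collective coordinate, along
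$e_0$, and $N-1$ orthonormal relative coordinates. The state
\eqref{state} becomes a product of minimum-uncertainty Gaussians. Their
wave vector covariances are $\gamma_0\Gamma$ for the collective
coordinate and $\gamma_1\Gamma$ for each relative one. A single photon
thus has a Gaussian wave vector distribution of covariance
$[\gamma_0+(N-1)\gamma_1]\Gamma/N=\Gamma$: the spectrum and the far
field are those of the unentangled beam. The position covariances are
$\Gamma^{-1}/4\gamma_0$ and $\Gamma^{-1}/4\gamma_1$. By \eqref{split},
the centroid of the survivors is unbiased for every $\vt$, and its
covariance averaged over $M$ is
\begin{align}
  \Sigma=\Big(\frac1{N\gamma_0}+\frac\xi{\gamma_1}\Big)\frac{\Gamma^{-1}}4\;.
  \label{cov}
\end{align}
For any loss, $\xi>0$, this diverges in the maximally entangled limit
$\gamma_1\to0$. We choose instead
\begin{align}
  \gamma_0=\frac1C\;,\qquad\gamma_1=\frac1C\sqrt{\frac{N\xi}{N-1}}\;.
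  \label{gamma}
\end{align}
By \eqref{C} these satisfy $\gamma_0+(N-1)\gamma_1=N$, and they give
$\Sigma=C^2\Gamma^{-1}/4$. If $\xi=0$, this value is approached as
$\gamma_1\to0$.

We now show that nothing does better. For an arbitrary probe and
receiver, use \eqref{key} with $\vec c_j=\vk_0$ and
\begin{align}
  w_0=\frac1{\sqrt N}\;,\qquad w_1=\sqrt{\frac{(N-1)\,\xi_M}{N\xi}}\;,
  \label{weights}
\end{align}
taking $w_1=0$ if $\xi=0$. Since $\E\xi_M=\xi$, we have $\E t_S=C$ and
$\E w_1^2\le(N-1)/N$. Apply \eqref{avg} to
$\phi_j=\vv\cdot(\vk_j-\vk_0)\Psi$. The square bracket in \eqref{key} is
at most $[Q_0+(N-1)Q_1]/N=\vv^{\,T}\Gamma\vv$, so all correlations
between the photons have dropped out. We obtain
$C|\vu\cdot\vv|\le2\delta_u(\vv^{\,T}\Gamma\vv)^{1/2}$. Setting
$\vv=\Gamma^{-1}\vu$ and comparing with the protocol above, we conclude
that
\begin{align}
  \inf\delta_u^2=\frac{C^2}4\;\vu^{\,T}\Gamma^{-1}\vu\;,
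  \label{main}
\end{align}
where the infimum runs over all $N$-photon probes with covariance
$\Gamma$, all idlers and all receivers. This is our first main result.
Whenever there is loss, the single protocol
\eqref{centroid}, \eqref{state}, \eqref{gamma} attains the infimum for
all $\vu$ simultaneously. Idlers and joint measurements bring no further
gain.

The enhancement over \eqref{sql} is $\sqrt\mu/C$ in each coordinate. The
Cauchy-Schwarz inequality applied to \eqref{C} gives $C\le\sqrt\mu$,
with equality only for $\mu=1$. So there is an enhancement for every
$N\ge2$ and every $\eta>0$. Its size has three regimes.

(i)~Without loss, $C=1/N$. Each coordinate gains $\sqrt N$, and the
uncertainty volume shrinks by $N^{3/2}$, compared with $\sqrt N$ in
\cite{mzr}. This scaling does not need a wide beam. With $\gamma_1=1/2$,
the error is within $\sqrt2$ of the optimum, and the pulse is at most
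$\sqrt2$ times wider and longer than the unentangled one.

(ii)~If exactly one photon is lost, $C=2/N$. If $N\to\infty$ with a
fixed mean number $\ell=(1-\eta)N$ of lost photons, then
$N^2\xi=\E[N(N-M)/M]\to\ell$ and
\begin{align}
  C\simeq(1+\sqrt\ell)/N\;.
\end{align}
Heisenberg scaling survives, at the price of a factor $1+\sqrt\ell$ that
no protocol can avoid.

(iii)~If $N\to\infty$ at fixed $\eta<1$, then $N\mu\to1/\eta$ and
$C^2\simeq\xi\simeq(1-\eta)/\eta N$. The enhancement tends to
$1/\sqrt{1-\eta}$, the value familiar from lossy interferometry
\cite{kolo,knysh,escher}, here in three coordinates at once.

\section{Optimal range and velocity protocol}\label{s:doppler}
Consider now a plane mirror that moves along the beam. We write $z_j$
and $k_j$ for the longitudinal position and wave number, measured from
their averages over the pulse. In the usual narrowband model
\cite{zzs,rzs} the transfer function is
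\begin{align}
  U_\theta=\exp\sum_j(-i\theta_1k_j+i\theta_2z_j)\;,
\end{align}
where $\theta_1=c\tau$ and, up to a sign, $\theta_2=\nu/c$. The
transverse mode is unaffected and acts as a label. The worst-case errors
$\delta_1,\delta_2$ on the two parameters satisfy
$\delta_1\delta_2=\delta\tau\,\delta\nu$. The resource is the product of
the rms widths of the pulse, $\Delta z^2=\sum_j\<z_j^2\>/N$ and
$\Delta k^2=\sum_j\<k_j^2\>/N$. We write it as
\begin{align}
  \Delta z\,\Delta k=\Delta t\,\Delta\omega=n+\tfrac12\;,\qquad n\ge0\;.
\end{align}
Choose the unit of length so that $\Delta z=\Delta k$, and set
$a_j=(z_j+ik_j)/\sqrt2$. This operator lowers the Hermite-Gauss order of
photon $j$; it does not remove a photon. Let $n_0,n_1$ be the numbers
$Q_0,Q_1$ of \eqref{avg} for $\phi_j=a_j\Psi$. They satisfy
\begin{align}
  n_0+(N-1)n_1=Nn\;,\qquad n_0,n_1\ge0\;.
  \label{budget}
\end{align}
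For $w=(w_0,w_1)$, introduce $\alpha=(1/\sqrt N,\sqrt{\xi_M})$ and
\begin{align}
  &D={\rm diag}(\sqrt{n_0},\sqrt{n_1}),\qquad D'=\sqrt{D^2+1},\nonumber\\
  &F_M(n_0,n_1)=\min_{\alpha\cdot w=1}\big(|Dw|+|D'w|\big)\;.
  \label{F}
\end{align}
Our second main result is that, over all $N$-photon probes with the
given $n$, all idlers and all receivers,
\begin{align}
  \min\,\delta\tau\,\delta\nu={\cal P}\equiv
  \min_{n_0,n_1}\sum_M\frac{p_M}{F_M(n_0,n_1)^2}\;,
  \label{main2}
\end{align}
where $n_0,n_1$ range over the segment \eqref{budget}.

For the lower bound, App.~\ref{s:ineq} shows that any weights with
$t_S=1$ give
\begin{align}
  \delta_1\delta_2\ge\sum_M
  \frac{p_M}{\Big(\sqrt{\E_M\|a_w\Psi\|^2}+\sqrt{\E_M\|a_w^\dag\Psi\|^2}\Big)^2}\;,
  \label{key2}
\end{align}
with $a_w=\sum_jw_j^Sa_j$. Take $w^S=w_0e_0+w_1e_S$, with $w$ the
minimizer in \eqref{F}. By \eqref{avg} and $[a_w,a_w^\dag]=|w|^2$, the
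two square roots are $|Dw|$ and $|D'w|$. Hence
$\delta_1\delta_2\ge{\cal P}$.

To attain the bound, place the photons in $N$ orthogonal transverse
modes, so that the receiver can learn $S$, and keep $N$ idler
oscillators $b_j$. Prepare the collective coordinates of signal and
idler in a two-mode squeezed vacuum with mean excitation $n_0$. Prepare
each of the $N-1$ pairs of relative coordinates in one with mean
excitation $n_1$. By \eqref{budget}, $\Delta z^2=\Delta k^2=n+\frac12$.
The state does not depend on which real orthonormal basis is used for
the relative coordinates. So, if $a^{(s)},b^{(s)}$ with $s=0,1$ are the
oscillators along $e_0$ and $e_S$, the state is the vacuum of the four
independent modes
\begin{align}
  f_s&=\sqrt{n_s+1}\,a^{(s)}-\sqrt{n_s}\,b^{(s)\dag},\nonumber\\
  g_s&=\sqrt{n_s+1}\,b^{(s)}-\sqrt{n_s}\,a^{(s)\dag}.
\end{align}
The compact convex set $\{Dy+D'y':|y|,|y'|\le1\}\subset\mathbb R^2$ has
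support function $|Dw|+|D'w|$. By \eqref{F} this is at least
$F_M\,\alpha\cdot w$ for all $w$. The set therefore contains
$F_M\alpha$:
\begin{align}
  F_M\,\alpha=Dy+D'y'\;,\qquad|y|,|y'|\le1\;.
  \label{dual}
\end{align}
Add two ancillary modes $f_2,g_2$ in the vacuum, and define
\begin{align}
  f&=y_0'f_0+y_1'f_1+\sqrt{1-|y'|^2}\,f_2\;,\nonumber\\
  g&=y_0g_0+y_1g_1+\sqrt{1-|y|^2}\,g_2\;,
\end{align}
and $Z=(f-g^\dag)/F_M$. By \eqref{dual} and \eqref{split}, the part of
$Z$ that acts on the signal is
$\alpha_0a^{(0)}+\alpha_1a^{(1)}=\sum_{j\in S}a_j/M$, so $Z$ involves no
lost photon. Since $[Z,Z^\dag]=0$, its real and imaginary parts can be
measured together. The target adds $(\theta_1+i\theta_2)/\sqrt2$ to $Z$,
and $f,g$ are initially in the vacuum. Hence $\sqrt2\,{\rm Re}\,Z$ and
$\sqrt2\,{\rm Im}\,Z$ are unbiased estimates of $\theta_1$ and
$\theta_2$, each of variance $1/F_M^2$. Averaging over $M$, with the
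best $n_0,n_1$, completes the proof of \eqref{main2}.

\subsection*{Closed forms}
Let $h(x)=\sqrt x+\sqrt{x+1}$. Independent and identically prepared
photons, each with its own idler, have $n_0=n_1=n$ and
$F_M=\sqrt M\,h(n)$. Their best error product is therefore $\mu/h(n)^2$.
For one photon this is the known error of a two-mode squeezed probe of a
displacement \cite{genoni}.

Without loss, $F_N=\sqrt N\,h(n_0)$ is largest at $n_0=Nn$, and
\begin{align}
  {\cal P}=\frac1{N\,h(Nn)^2}\;.
  \label{lossless}
\end{align}
Here $n_1=0$, so one transverse mode and one idler oscillator suffice.
For a transform-limited Gaussian pulse, $n=0$, this is the Arthurs-Kelly
value \cite{ak} divided by $N$. For every $n>0$ it behaves as
$1/(4nN^2)$ at large $N$. In comparison, the protocol of \cite{rzs} has
Cram\'er-Rao bounds $\delta\tau^2=1/(N\Delta\omega)^2$ and
$\delta\nu^2=1/(N\Delta t)^2$ at large mean photon number $N$. Its mean
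Hermite-Gauss order is $n=1$, so its error product is $2/(3N^2)$, whereas
\eqref{lossless} gives $1/(4N^2)$.

With loss, for any $n_0,n_1$ obeying \eqref{budget},
\begin{align}
  \frac{C^2}{h(n)^2}\le{\cal P}\le\frac1{N\,h(n_0)^2}+\frac\xi{h(n_1)^2}\;.
  \label{sandwich}
\end{align}
The upper bound follows from $|Dw|+|D'w|\ge|(D+D')w|$, which gives
$F_M^{-2}\le|(D+D')^{-1}\alpha|^2$. For the lower bound, take the
optimal $n_0,n_1$ and the weights \eqref{weights}. They obey
$\E\,\alpha\cdot w=C$, $\E|Dw|^2\le n$ and $\E|D'w|^2\le n+1$. By
Cauchy-Schwarz,
$C\le\E[(|Dw|+|D'w|)/F_M]\le\sqrt{\cal P}\,h(n)$.

The lower bound in \eqref{sandwich} is exact if a fixed number $M<N$ of
photons returns and $\Delta t\Delta\omega\ge5/6$, that is $n\ge1/3$. To
see this, take $\gamma_s$ from \eqref{gamma} and set
\begin{align}
  n_s=n+(\gamma_s-1)\sqrt{n(n+1)}\;.
\end{align}
We have $\gamma_0\ge1$, and $\xi\ge1/[N(N-1)]$ gives $\gamma_1>1/2$. So
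both $n_s$ are nonnegative for $n\ge1/3$, and \eqref{budget} holds. With
$w=(\sqrt{1/N},\sqrt{1-1/N})$, the vectors $y=Dw/\sqrt n$ and
$y'=D'w/\sqrt{n+1}$ have unit length, and
\begin{align}
  (Dy+D'y')_s=h(n)\,\gamma_sw_s=h(n)\,\alpha_s/C\;.
\end{align}
Taking the scalar product with the minimizer in \eqref{F} gives
$F_M\ge h(n)/C$, so ${\cal P}=C^2/h(n)^2$. In this case the same factor
$C$ governs both problems.

Finally, let $N\to\infty$ at fixed $\eta<1$ and $n>0$. With
$n_0=n\sqrt N$ we have $n_1\to n$, and the two sides of \eqref{sandwich}
agree to leading order:
\begin{align}
  {\cal P}\simeq\frac{1-\eta}{\eta N}
  \Big(\sqrt{\Delta t\Delta\omega+\tfrac12}-\sqrt{\Delta t\Delta\omega-\tfrac12}\Big)^2.
  \label{lossy}
\end{align}

\subsection*{A protocol without idlers}
Photon counting comes close to these limits. Let $N$ be even and give
half of the photons each polarization. Prepare the first half in a
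one-dimensional state of the form \eqref{state}, with position variances
$1/[2h(n_0)^2]$ for the collective coordinate and $1/[2h(n_1)^2]$ for
the relative ones. Prepare the second half in the same state with $z$
and $k$ exchanged. Since $h(x)^2+h(x)^{-2}=4x+2$, the whole pulse has
$\Delta z^2=\Delta k^2=n+\frac12$ if $n_0+(N/2-1)n_1=Nn/2$. Now average
the arrival times of the first half and the frequencies of the second.
(Such a division of tasks is also discussed in \cite{rzs}.) The
calculation leading to \eqref{cov} gives
\begin{align}
  \delta\tau\,\delta\nu=\frac1{N\,h(n_0)^2}+\frac{\xi'}{2h(n_1)^2}\;,
\end{align}
where $\xi'$ is the value of $\xi$ for $N/2$ photons. Pulses in which
either half is lost entirely are discarded, which happens with
probability at most $2(1-\eta)^{N/2}$.

Without loss we take $n_0=Nn/2$. The result is at most twice
\eqref{lossless}, because $2h(x/2)^2\ge h(x)^2$. For $n=1$ it behaves as
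$1/(2N^2)$, still below \cite{rzs}, and no tuning of the receiver is
needed. At fixed $\eta<1$ we have $\xi'\simeq2\xi$, so the choice
$n_0=n\sqrt N$ reaches the optimal asymptotic value \eqref{lossy}. The
construction can be applied along each axis separately. A corner cube
with velocity $\vec V$ shifts the wave vector of a narrowband echo by
$2k_0\vec V/c$, through the Doppler effect and aberration. In this
model, one pulse then gives all six coordinates of position and velocity
with the errors just found.

\section{Conclusions}\label{s:conclusions}
We have found the exact precision limits of an $N$-photon radar pulse
with loss, Eq.~\eqref{main} for the position and Eq.~\eqref{main2} for
range and velocity, together with protocols that attain them. The
$\sqrt N$ enhancement of \cite{mzr} extends to all three coordinates of
a retroreflector, and it degrades gradually as photons are lost. The
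same results show that no state gives a large enhancement at large $N$
when $\eta\ll1$, so the protocols are suited to low-loss paths with
cooperative targets. We have assumed ideal detector resolution, and we
have not treated thermal background, mode-dependent loss, feedback
between pulses, or the preparation of the states at large $N$.

\appendix
\section{Error inequalities}\label{s:ineq}
Here we prove \eqref{key} and \eqref{key2}. The argument combines the
integration by parts behind the van Trees inequality \cite{gill} with
the freedom to act on the lost photons \cite{escher}. We assume that the
errors involved are finite, since otherwise there is nothing to prove.

\subsection{An identity for fixed survivors}
Fix $S$, and take weights $w^S_j$ equal to $1$ on $S$. By Naimark's
theorem, the components of the estimate are commuting self-adjoint
operators $\hat\theta_l$ on the survivors, the idler and an ancilla,
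which we include in $\Psi$. Let $q_{j,l}$ be the generators for photon
$j$. They are the components of $\vk_j-\vec c_j$ in
Sec.~\ref{s:transfer}, and $(k_j,-z_j)$ in Sec.~\ref{s:doppler}. Define
\begin{align}
  G_l=\sum_jw^S_jq_{j,l},\quad W_\theta=e^{-i\theta\cdot G},\quad
  \psi_\theta=W_\theta\Psi\;.
\end{align}
The operator $W_\theta$ differs from $U_\theta$ by a phase and a unitary
on the lost photons. So $\psi_\theta$ gives the true statistics of
$\hat\theta$. The second moments of the generators are finite and their
commutators are numbers. Hence $\psi_\theta$ is continuously
differentiable, with
$\partial_m\psi_\theta=-iW_\theta[G_m+\chi_m(\theta)]\Psi$ for a real
function $\chi_m$.

Let $\pi(\theta)$ be the centered Gaussian density with variance $L^2$
in every direction. For vector-valued functions of $\theta$ we use the
scalar product
$\LL\phi,\phi'\RR=\int d\theta\,\pi\,\<\phi_\theta|\phi'_\theta\>$. Set
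\begin{align}
  {\cal E}_l=(\hat\theta_l-\theta_l)\psi_\theta,\quad
  {\cal G}_m=W_\theta G_m\Psi,\quad B_l=\<\psi_\theta|{\cal E}_l\>\;.
\end{align}
The norm $\sigma_l(S)$ of ${\cal E}_l$ is the rms error given $S$, with
$\theta$ drawn from $\pi$. Thus $\E\,\sigma_l(S)^2\le\delta_l^2$. The
norm of ${\cal G}_m$ is $\|G_m\Psi\|$.

If $\hat\theta_l$ is bounded, differentiation gives
$\partial_mB_l=2\,{\rm Im}\<{\cal E}_l|{\cal G}_m\>-\delta_{lm}$, where
$\delta_{lm}$ is the Kronecker symbol. The term with $\chi_m$ drops out
because $B_l$ is real. Multiplying by $\pi$ and integrating by parts, we
find
\begin{align}
  \delta_{lm}=2\,{\rm Im}\LL{\cal E}_l,{\cal G}_m\RR
  -\frac1{L^2}\int d\theta\,\pi\,\theta_mB_l\;.
  \label{id}
\end{align}
If $\hat\theta_l$ is unbounded, clip its value at $\pm T$ and let
$T\to\infty$. The clipped ${\cal E}_l$ converge in norm by dominated
convergence, so \eqref{id} still holds. By Cauchy-Schwarz, its last term
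is at most $\sigma_l(S)/L$ in modulus.

\subsection{Position}
Apply \eqref{id} to the estimate along $\vu$ and the derivative along
$\vv$. Cauchy-Schwarz gives
\begin{align}
  |\vu\cdot\vv|\le\sigma_u(S)\big(2\|\vv\cdot\vec G\,\Psi\|+|\vv|/L\big)\;.
\end{align}
For weights with a general $t_S>0$, apply this to $w^S/t_S$ and multiply
by $t_S$. Then average over $S$, and over the ensemble of probes if
there is one. Another use of Cauchy-Schwarz gives \eqref{key} with the
extra term $\delta_u|\vv|(\E t_S^2)^{1/2}/L$ on the right. This term
vanishes as $L\to\infty$.

\subsection{Range and velocity}
For $\beta_1,\beta_2>0$ define
\begin{align}
  {\cal Z}_\pm=\beta_1{\cal E}_1\pm i\beta_2{\cal E}_2\;,\qquad
  {\cal A}_\pm=\frac{\pm i{\cal G}_1-{\cal G}_2}{\sqrt2}\;.
\end{align}
Then ${\cal A}_+=W_\theta a_w\Psi$ and
${\cal A}_-=W_\theta a_w^\dag\Psi$. The two estimates commute, so
$\LL{\cal E}_1,{\cal E}_2\RR$ is real, and both ${\cal Z}_\pm$ have the
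norm $\zeta_S=[\beta_1^2\sigma_1(S)^2+\beta_2^2\sigma_2(S)^2]^{1/2}$.
Expanding the products, the terms with $l\ne m$ cancel and
\begin{align}
  \LL{\cal Z}_-,{\cal A}_-\RR-\LL{\cal Z}_+,{\cal A}_+\RR
  =-i\sqrt2\sum_l\beta_l\LL{\cal E}_l,{\cal G}_l\RR\;.
\end{align}
Taking the real part and using \eqref{id}, we obtain
\begin{align}
  \beta_1+\beta_2\le\sqrt2\,\zeta_S\big(\|a_w\Psi\|+\|a_w^\dag\Psi\|+1/L\big)\;.
  \label{beta}
\end{align}
Let $\sigma_{lM}^2=\E_M\,\sigma_l(S)^2$, which is positive by
\eqref{id}. Choose $\beta_l=1/\sigma_{lM}$, so that $\E_M\zeta_S^2=2$
and $\beta_1+\beta_2\ge2(\sigma_{1M}\sigma_{2M})^{-1/2}$. Averaging
\eqref{beta} at fixed $M$ with Cauchy-Schwarz gives
\begin{align}
  \frac1{\sqrt{\sigma_{1M}\sigma_{2M}}}\le
  \sqrt{\E_M\|a_w\Psi\|^2}+\sqrt{\E_M\|a_w^\dag\Psi\|^2}+\frac1L\;.
\end{align}
Moreover $\delta_1\delta_2\ge\sum_Mp_M\sigma_{1M}\sigma_{2M}$, again by
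Cauchy-Schwarz. Letting $L\to\infty$ proves \eqref{key2}.

\section{Fluctuating photon number}\label{s:fluct}
Suppose that the photon number is not definite, and that the reflection
adds a uniformly random carrier phase, so that only the envelope carries
information. The random phase turns the probe into a mixture of
$N$-photon probes, and revealing $N$ can only help the receiver. Let
$\E$ now include the average over $N$. All averages are conditioned on
$M\ge1$, including $\bar N=\E N$ and the quantities $\Gamma$ and $n$,
which are taken over all the photons of the mixture.

Multiply the weights \eqref{weights} by $\sqrt N$. Then
$\E t_S=\E[\sqrt N\,C]$, and the square bracket in \eqref{key} is at
most $\bar N\,\vv^{\,T}\Gamma\vv$. So the lower bound in \eqref{main}
holds with $C$ replaced by $\E[\sqrt N\,C]/\sqrt{\bar N}$. Without loss
this equals $\E[N^{-1/2}]/\sqrt{\bar N}$, which is at least $1/\bar N$
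by Jensen's inequality.

For range and velocity without loss, the $N$-photon component has
$F_N=\sqrt N\,h(n_0)$, where $n_0$ depends on $N$ and
$\E n_0\le\bar Nn$. The proof of \eqref{key2} gives
$\delta_1\delta_2\ge\E F_N^{-2}\ge(\E F_N)^{-2}$, and Cauchy-Schwarz
gives $\E F_N\le\sqrt{\bar N}\,h(\bar Nn)$. So \eqref{lossless} remains
a lower bound with $\bar N$ in place of $N$. Squeezed light, in
particular, cannot beat either lossless limit.

\end{document}
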